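\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\compl}{\mathsf c}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\sgn}{sgn}

\title[Imaginary projections in arbitrary degree]{Imaginary projections in arbitrary degree:\\ Sharp bounds for complex and real plane curves}
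\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the topological classification of the imaginary projections $\I(p)$ of complex conics, due to Gardoll, Sayyary Namin and Theobald, to plane curves of any degree $d$. The complement of $\I(p)$ has at most $(d-1)^2$ bounded and at most $2d$ unbounded components. The maximal total number is exactly $d^2+1$ for complex coefficients and exactly $d^2-d+2$ for real ones. We refine the count in terms of the initial form, and we find the least degree in which the complement consists of $k$ strictly convex bounded components. In $n$ variables, we show that the complement of the closure of $\I(p)$ has at most $d^n+1$ components, which is the correct order of growth for every $n$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{imaginary projection} of a polynomial $p\in\C[\z]=\C[z_1,\dots,z_n]$ with variety $\V(p)\subseteq\C^n$ is the set
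\[
\I(p)=\{\Im\z:\z\in\V(p)\}\subseteq\R^n .
\]
It was introduced by J\"orgens, Theobald and de Wolff \cite{JTW}. Its complement $\I(p)^\compl$ records the tubes on which $p$ has no zeros. Thus $p$ is stable precisely when $\I(p)^\compl$ contains the positive orthant, and for a real form the components of $\I(p)^\compl$ are the hyperbolicity cones \cite{JT}.

A basic problem is to count these components. For amoebas, the order map bounds the corresponding number by the number of lattice points in the Newton polytope \cite{FPT}. For imaginary projections, products of $d$ linear polynomials give $\sum_{k\le n}\binom dk$ components \cite{JTW}. J\"orgens and Theobald found the maximum for homogeneous polynomials and asked how many bounded or unbounded components are possible in general \cite[Question 1.4]{JT}. Gardoll, Sayyary Namin and Theobald \cite[Theorem 5.1]{GST} classified the case $n=d=2$ according to the roots of the initial form. They left open the maximum for every $d\ge3$, and whether it is the same for real and complex coefficients \cite[Section 8]{GST}.

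We settle these problems for plane curves of given degree. There are at most $(d-1)^2$ bounded and at most $2d$ unbounded components, and both bounds are attained simultaneously. Hence the maximal total number is $d^2+1$, about twice the number given by line arrangements. For real coefficients the maximum drops to $d^2-d+2$. See Theorem~\ref{th:degree}. Theorem~\ref{th:class} refines the count in terms of the roots of the initial form.

The extremal curves have many components which are single points. For example, for the cubic
\begin{equation}\label{eq:cubic}
p=z_1z_2(z_1+z_2-3\ii)+\tfrac12
\end{equation}
the set $\I(p)^\compl$ consists of seven two-dimensional components and the three points $(0,0)$, $(3,0)$, $(0,3)$. Such a point already occurs for $z_1z_2+\gamma$ with $\gamma\notin\R$. Formula (1b) in \cite[Section 4.1]{GST} shows that the origin is then a fifth component, although \cite[Theorem 5.1]{GST} lists only the four unbounded ones. We count components of all dimensions, so the real and complex maxima differ for all $d\ge2$.

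Our method also answers Questions 6.2 and 7.2 of \cite{GST}. In particular, the least degree in which $\I(p)^\compl$ consists of exactly $k$ strictly convex bounded components is $\lceil(3+\sqrt{8k-7})/2\rceil$, whereas the construction in \cite[Theorem 7.1]{GST} has degree $2\lceil k/4\rceil+2$. See Corollary~\ref{co:conic} and Theorem~\ref{th:strict}.

Finally, in any dimension, the complement of the closure of $\I(p)$ has at most $d^n+1$ components. For $n\ge5$ the closure cannot be omitted here. See Theorems~\ref{th:higher} and~\ref{th:thin}.

Section~\ref{se:prelim} collects background. In Section~\ref{se:ends} we encode the components by signs attached to the branches at infinity. Section~\ref{se:main} states the classification, which is proved in Sections~\ref{se:upper} and~\ref{se:lower}. Section~\ref{se:convex} treats strict convexity, Section~\ref{se:higher} treats higher dimensions, and Section~\ref{se:open} lists what remains open.

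\section{Preliminaries and background}\label{se:prelim}

Bold letters denote vectors, and $\init(p)$ is the homogeneous part of $p$ of top degree. The set $\I(p)$ is semialgebraic. It satisfies $\I(pq)=\I(p)\cup\I(q)$, and $\I(p(A\z))=A^{-1}\I(p)$ for $A\in\mathrm{GL}_n(\R)$. For a real conic, $\I(p)^\compl$ has at most four components \cite[Theorem 5.3]{JTW}.

The components of $\overline{\I(p)}^{\,\compl}$ are convex \cite[Theorem 4.1]{JTW}. This remains true without the closure. The proof below uses the Baouendi--Tr\`eves approximation, as does Hounie's proof of Bochner's tube theorem \cite{Hou}; see also \cite{BD}.

\begin{lemma}\label{le:convex}
For every $p\in\C[\z]$, all components of $\I(p)^\compl$ are convex.
\end{lemma}

\begin{proof}
Join two points $\y_0,\y_1$ of a component by a semialgebraic, piecewise smooth path $\gamma$ in it. The continuous semialgebraic function $1/|p|$ has polynomial growth on the closed set $\R^n+\ii\gamma$ \cite[Proposition 2.6.2]{BCR}. By Stokes' theorem, the entire function
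\[
G_k(\z)=(k/\pi)^{n/2}\int_{\R^n+\ii\y}\exp\Big(-k\sum_j(z_j-w_j)^2\Big)\frac{d\w}{p(\w)}
\]
is the same for $\y=\y_0$ and $\y=\y_1$. It has polynomial growth when $\Im\z$ is bounded. On $\R^n+\ii\y_0$ and $\R^n+\ii\y_1$ it is a Gaussian average of $1/p$. There it converges locally uniformly to $1/p$ as $k\to\infty$, with a polynomial bound independent of $k\ge1$. For $\x\in\R^n$, the functions
\[
t\mapsto \exp(-t^2)\,(pG_k-1)\big(\x+\ii\y_0+t(\y_1-\y_0)\big)
\]
therefore tend to zero uniformly on the boundary of the strip $0\le\Im t\le1$. By the maximum principle they tend to zero inside. Hence $p$ has no zero over $[\y_0,\y_1]$.
\end{proof}

\section{Plane curves and their branches at infinity}\label{se:ends}

Let $p\in\C[z_1,z_2]$ have degree $d\ge1$. After a real linear transformation and a scaling, we assume $\init(p)=\prod_{j=1}^d(z_1-\alpha_jz_2)$. The invariant defined in this section is modelled on the order map for amoebas \cite{FPT}, and on the index that Forsg{\aa}rd and Johansson attach to the line arrangement of a coamoeba \cite{FJ}.

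For $|z_2|>K$, with $K$ large, the roots of $p(\cdot,z_2)$ are given by convergent Puiseux series
\[
z_1=\alpha z_2+\beta+\sum_{q<1,\ q\ne0}c_qz_2^q .
\]
If $\mu$ is the least common denominator of the exponents, then the $\mu$ determinations of such a series form a \emph{branch} of \emph{multiplicity} $\mu$ and \emph{slope} $\alpha$. Branches of multiple factors are repeated. The multiplicities of the branches of slope $\alpha$ add up to the multiplicity of $\alpha$ as a root of $\init(p)$.

On the half-planes $\pm\Re z_2>K$, a branch gives $2\mu$ holomorphic functions, which we call its \emph{ends}. The end $e$ with index $j\in\Z/2\mu\Z$ lies on the \emph{side} $\tau_e=(-1)^j$ and equals
\[
\phi_e(z_2)=\alpha z_2+\beta+\psi_e(\tau_ez_2),\qquad
\psi_e(u)=\sum c_q\exp(\ii\pi jq)\,u^q ,
\]
with principal powers of $u$. There are $2d$ ends in total. Put
\[
F_e(\y,X)=y_1-\Im\phi_e(\tau_eX+\ii y_2)\qquad(\y\in\R^2,\ X>K).
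\]
If $\y\notin\I(p)$, then $F_e(\y,\cdot)$ has no zero and hence has a constant sign $\sigma_e(\y)$. The \emph{sign vector} $\sigma=(\sigma_e)$ is locally constant on $\I(p)^\compl$. The \emph{charge} of a branch at $\y$ is the integer $\frac12\sum\tau_e\sigma_e(\y)$, where the sum runs over its ends.

\begin{lemma}\label{le:balance}
At every $\y\notin\I(p)$, the charges add up to zero. In particular, distinct sign vectors differ in at least two entries.
\end{lemma}

\begin{proof}
The number of roots of the monic polynomial $p(\cdot,x+\ii y_2)$ with $\Im z_1<y_1$ does not depend on $x\in\R$. So both sides have equally many ends with $\sigma_e(\y)=1$.
\end{proof}

Suppose $\alpha\in\R$, and let $\lambda(\y)=y_1-\alpha y_2-\Im\beta$. We call $\{\lambda=0\}$ the \emph{line} of the branch. Write $\psi_e=\psi_1+\ii\psi_2$, where the series $\psi_1,\psi_2$ have real coefficients and leading terms $au^q$ and $bu^{q'}$. Then
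\begin{equation}\label{eq:expansion}
F_e(\y,X)=\lambda(\y)-\tau_eaqX^{q-1}\big(y_2+o(1)\big)-bX^{q'}\big(1+o(1)\big)
\end{equation}
as $X\to\infty$, where a term is omitted if its series is zero. The errors tend to zero locally uniformly in $y_2$, together with their $y_2$-derivatives.

An end is \emph{active} if $\alpha\in\R$ and $\psi_2$ has no positive exponent. In that case $F_e\to\lambda$, so $\sigma_e=\sgn\lambda$ off the line. For an inactive end, $F_e\to\pm\infty$ locally uniformly, so $\sigma_e$ is constant. We distinguish three kinds of branches.

\begin{itemize}
\item \emph{Non-real branches}, where $\alpha\notin\R$. All ends are inactive, and the charge is $-\mu\sgn\Im\alpha$.
\item \emph{Linear branches}, where $\alpha\in\R$ and $c_q=0$ for all $q>0$. All ends are active, and the charge is zero off the line. Every branch of real slope and multiplicity one is linear.
\item \emph{Parabolic branches}, where $\alpha\in\R$ and $c_q\ne0$ for some $0<q<1$. Ends with consecutive indices cannot both be active, so at least $\mu\ge2$ ends are inactive.
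\end{itemize}

A parabolic branch of multiplicity two with an active end is called a \emph{real parabola}. Its coefficients at $u^{1/2}$ are $c_{1/2}\ii^j$. Thus it has two active ends on one side, and two inactive ends of opposite signs on the other. Its charge is $1$ on one open half-plane bounded by its line and $-1$ on the other.

\begin{lemma}\label{le:segment}
Let $\y,\y'\notin\I(p)$ and $\sigma_e(\y)=\sigma_e(\y')$. For all large $X$, the function $F_e(\cdot,X)$ has this sign on the whole segment $J=[\y,\y']$. Consequently, $\sigma_e$ changes at most once along a line and at most twice around a circle.
\end{lemma}

\begin{proof}
We may assume that $e$ is active and $\y\ne\y'$. By \eqref{eq:expansion}, a suitable power of $X$ times $F_e(\cdot,X)$ converges in $C^1(J)$ to a non-zero affine function. This function is $\lambda$ unless $J$ lies in the line, in which case it is a non-trivial combination of $1$ and $y_2$. So for large $X$ the function $F_e(\cdot,X)$ is zero-free or strictly monotone on $J$. This proves the first claim and the claim on lines. Four points of a circle with alternating signs would give two crossing chords on which $F_e(\cdot,X)$ has opposite signs.
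\end{proof}

\begin{theorem}\label{th:signs}
Two points of $\I(p)^\compl$ lie in the same component if and only if they have the same sign vector.
\end{theorem}

\begin{proof}
The sign vector is constant on components. Conversely, let $\y\ne\y'$ have the same sign vector, and put $J=[\y,\y']$ and $W=\{\z\in\V(p):\Im\z\in J\}$. By Lemma~\ref{le:segment}, $z_2$ is bounded on $W$. As $p$ is monic in $z_1$, the set $W$ is compact.

Suppose $W\ne\emptyset$. Let $\ell\neq0$ be a real linear form which is constant on $J$, and let $\z^0$ maximize $\Re\ell$ on $W$. The point $\Im\z^0$ is not an endpoint of $J$. Take an irreducible component of $\V(p)$ through $\z^0$. If $\ell$ is constant on it, then it is a complex line whose imaginary projection contains $\y$, which is impossible. Otherwise $\ell$ is an open map on it. So it contains points arbitrarily near $\z^0$ at which $\ell-\ell(\z^0)$ is real and positive. These points lie in $W$, a contradiction. Hence $J\subseteq\I(p)^\compl$.
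\end{proof}

\begin{example}
The cubic \eqref{eq:cubic} has three linear branches, with lines $y_1=0$, $y_2=0$ and $y_1+y_2=3$. Each of the seven cells contains a point over which all three factors have modulus at least one, and so it meets $\I(p)^\compl$. Over a vertex, the product of the factors is zero or non-real, so the vertices lie in $\I(p)^\compl$ too. On the first branch, $\Im z_1\sim-\frac32z_2^{-3}$ for real $z_2\to\pm\infty$. Thus its two ends approach the line from opposite sides, and its charge at the origin is non-zero. By symmetry the same holds for both branches at each vertex. So the vertices are components.
\end{example}

\section{The main classification of complex plane curves}\label{se:main}

Let $m_1,\dots,m_r$ be the multiplicities of the distinct real roots of $\init(p)$ in $\mathbb P^1$, and set
\[
m=\sum_jm_j,\qquad \kappa=\sum_{j<k}m_jm_k .
\]
The initial form is hyperbolic if and only if $m=d$. Let $\delta\ge0$ be the absolute difference between the numbers of roots in the upper and the lower half-plane, counted with multiplicity. Let $N(p)$ be the number of components of $\I(p)^\compl$.

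\begin{theorem}[\textbf{Classification by the initial form}]\label{th:class}
Let $p\in\C[z_1,z_2]$ have degree $d\ge1$.
\begin{enumerate}
\item If $m<d$, then $\I(p)^\compl$ is bounded. If $\delta>m$, it is empty. If $\delta>0$ and all real roots are simple, it lies in a union of $m$ lines.
\item We have $N(p)\le1+m+2\kappa$, except possibly when $r=1<m$. In that case $N(p)\le2m+1$. In all cases $N(p)\le m^2+1$.
\item Every binary form with $\delta=0$, in particular every hyperbolic one, is the initial form of a polynomial $p$ with $N(p)\ge1+m+2\kappa$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Sharp bounds in every degree}]\label{th:degree}
Let $p\in\C[z_1,z_2]$ have degree $d\ge1$.
\begin{enumerate}
\item The set $\I(p)^\compl$ has at most $(d-1)^2$ bounded and at most $2d$ unbounded components. Thus $N(p)\le d^2+1$.
\item If all coefficients are real, then $N(p)\le d^2-d+2$.
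\end{enumerate}
All these bounds are attained for every $d$.
\end{theorem}

The proofs occupy the next two sections. A first consequence is the answer to \cite[Question 6.2]{GST}.

\begin{corollary}\label{co:conic}
Let $h=(z_1-\ii z_2)(z_1-\alpha z_2)$ with $\alpha\notin\R$, and let $\gamma\in\C$. Then $\I(h+\gamma)=\R^2$ if and only if either $\Im\alpha>0$, or $\Im\alpha<0$ and
\[
\Re\big(\bar\gamma(1+\ii\alpha)\big)+2|\gamma|\sqrt{-\Im\alpha}\le0 .
\]
\end{corollary}

\begin{proof}
Since $m=0$, the complement has at most one component. It is convex and centrally symmetric, so it is empty or contains the origin. Thus $\I(h+\gamma)=\R^2$ if and only if $-\gamma\in h(\R^2)$. With $w=x_1-\ii x_2$ we have
\begin{equation}\label{eq:sector}
h(\x)=Aw^2+B|w|^2,\quad A=\tfrac{1-\ii\alpha}2,\quad B=\tfrac{1+\ii\alpha}2,\quad |B|^2-|A|^2=-\Im\alpha .
\end{equation}
So $h(\R^2)$ is the cone over the circle with center $B$ and radius $|A|$. This cone is $\C$ if $\Im\alpha>0$, and otherwise it is $\{\zeta:\Re(\bar\zeta B)\ge|\zeta|\sqrt{-\Im\alpha}\}$.
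\end{proof}

\begin{example}
The exception in Theorem~\ref{th:class}(2) is needed. The polynomial $p=4z_1^2(z_1^2+z_2^2+1)-z_2^2$ has $1+m+2\kappa=3$. Over $(\pm\frac12,0)$ its first term has larger modulus than its second. At a zero with $z_1$ real, we have $z_2^2\ge0$ or $z_2^2<-1$. Hence $(\pm\frac12,0)$ and $(0,\pm\frac12)$ lie in $\I(p)^\compl$, while the origin does not. By convexity and the symmetry in both axes, these four points lie in distinct components.
\end{example}

\section{Upper bounds for complex and real coefficients}\label{se:upper}

\subsection{The arrangement of lines}
Let $\mathcal L$ be the set of lines of those branches which have an active end. For $L\in\mathcal L$, let $\mu(L)$ be the total multiplicity of these branches with line $L$, and let $\nu(L)\le2\mu(L)$ be their total number of active ends. Call $L$ \emph{simple} if $\mu(L)=1$ and \emph{multiple} otherwise. Suppose that there are $s_1$ simple and $s_2$ multiple lines, and put $s=s_1+s_2$. Let $\kappa_{11}$, $\kappa_{12}$, $\kappa_{22}$ count the crossing pairs with zero, one and two multiple lines, respectively.

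The multiple lines cut the plane into open convex \emph{chambers}. On a chamber $\Omega$, only the signs belonging to simple lines can vary. By Lemma~\ref{le:balance}, the charges of the simple lines must add up to a fixed integer $c_\Omega$, the negative of the total charge of the other branches. Let $\omega$ be the number of chambers with $c_\Omega\ne0$.

\begin{lemma}\label{le:count}
We have
\begin{equation}\label{eq:count}
N(p)\le1+s_1+\sum_{L\text{ multiple}}\Big\lfloor\frac{\nu(L)}2\Big\rfloor+2s_2+2\kappa_{11}+2\kappa_{12}+4\kappa_{22}-\omega .
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{th:signs}, it suffices to count sign vectors. Suppose that $s_\Omega$ simple lines meet the chamber $\Omega$, and that $t_v\ge2$ of them pass through a vertex $v\in\Omega$. They cut $\Omega$ into $1+s_\Omega+\sum(t_v-1)$ open cells, $s_\Omega+\sum t_v$ open edges, and the vertices. Each cell and each vertex has only one possible sign vector.

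If $c_\Omega=0$, then at a point of an edge the two signs of its line agree. The sign vector is then that of an adjacent cell. So at most $1+s_\Omega+\sum t_v$ vectors occur in $\Omega$.

If $|c_\Omega|=1$, no cell contributes, and each edge has one possible vector. At a vertex with $t_v=2$ the two charges are $c_\Omega$ and $0$, so the vector is that of an adjacent edge. Hence at most $s_\Omega+\sum t_v+\#\{v:t_v\ge3\}$ vectors occur. If $|c_\Omega|\ge2$, only vertices contribute.

In every case the number is at most $s_\Omega+\sum t_v(t_v-1)$, plus one if $c_\Omega=0$. There are at most $1+s_2+\kappa_{22}$ chambers, and $\sum s_\Omega\le s_1+\kappa_{12}$. So the chambers contribute at most
\[
1+s_2+\kappa_{22}-\omega+s_1+\kappa_{12}+2\kappa_{11}.
\]

The multiple lines meet each other in at most $\kappa_{22}$ points, which cut them into at most $s_2+2\kappa_{22}$ open intervals. Within the intervals of a line $L$, the only signs that can change are the $\nu(L)$ active signs of $L$ and the two signs of each simple line crossing $L$. Each of them changes at most once along $L$, and each change of the sign vector uses at least two of them. So the multiple lines contribute at most $s_2+3\kappa_{22}+\sum\lfloor\nu(L)/2\rfloor+\kappa_{12}$.
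\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}(1) and (2)]
(1) Suppose there is a non-real branch. If $|y_2|>K$, a determination of it is continuous on $\R+\ii y_2$. Its imaginary part is asymptotic to $\Im\alpha\cdot\Re z_2$, and so it takes every real value. If $|y_2|\le K$, the imaginary parts of two ends on opposite sides take all values outside a bounded interval independent of $y_2$. Hence $\I(p)^\compl$ is bounded.

The non-real branches have total charge $\pm\delta$. The total charge of the others is at most $m$ in absolute value, and it vanishes off their lines if the real roots are simple. Now apply Lemma~\ref{le:balance}.

(2) We have $s_1+\sum\lfloor\nu(L)/2\rfloor\le m$ and $\kappa_{11}+2\kappa_{12}+4\kappa_{22}\le\kappa$. If two lines of $\mathcal L$ cross, then every line crosses another one, so $s_2\le\kappa_{12}+2\kappa_{22}$. If no two lines cross and $r\ge2$, then $s_2\le\max m_j\le\kappa$. If $m\le1$, then $s_2=0$. In these three cases, the right-hand side of \eqref{eq:count} is at most $1+m+2\kappa-\omega$. If $r=1<m$, it is at most $1+m+2s_2\le2m+1$. The last claim follows from $\kappa\le\binom m2$.
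\end{proof}

\subsection{Real coefficients}

\begin{proof}[Proof of the bound in Theorem~\ref{th:degree}(2)]
The case $d=1$ is clear, and $d=2$ was recalled in Section~\ref{se:prelim}. If $d\ge3$ and $r\le1$, then $N(p)\le2d+1\le d^2-d+2$. Let $r\ge2$, and let $u$ be the number of simple real roots. Since $\sum m_j^2\ge2m-u$, we have
\[
1+m+2\kappa=1+m+m^2-\sum m_j^2\le m^2-m+1+u .
\]
So it suffices to save $u-1$ in the bound $1+m+2\kappa$ when $u\ge2$.

The branch of a simple real root has real coefficients. Hence its line is a simple line through the origin, and $\mathbf 0\in\I(p)$. Let $t\ge u$ simple lines pass through the origin. They contribute $t(t-1)$ to the term $2\kappa_{11}$ in \eqref{eq:count}. If the origin lies on a multiple line, the proof of Lemma~\ref{le:count} uses none of this contribution. Otherwise the origin is a vertex in a chamber $\Omega$, and it carries no sign vector. The proof then uses only $t-1$ if $c_\Omega=0$. If $c_\Omega\ne0$, it uses at most $t$, and we also have $\omega\ge1$. In every case we save at least $(t-1)^2\ge u-1$.
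\end{proof}

\subsection{Bounded and unbounded components}\label{ss:bounded}

\begin{proof}[Proof of the bounds in Theorem~\ref{th:degree}(1)]
A large circle meets all unbounded components. Around it, each of the $2d$ signs changes at most twice, and each change of the sign vector uses at least two signs. So there are at most $2d$ unbounded components.

We turn to the bounded ones. First suppose that all branches are linear. Then $\I(p)$ lies within bounded distance of $r$ lines through the origin. The $2r$ sectors between them give $2r$ unbounded components, with distinct sign vectors. If $r=1$, then $z_1-\alpha z_2$ is bounded on $\V(p)$. So $\V(p)$ consists of parallel lines, and no component is bounded. If $r\ge2$, the number of bounded components is at most
\[
1+d+2\kappa-2r=(d-1)^2-\sum_j(m_j-1)(m_j-2)\le(d-1)^2 .
\]

Now suppose that some branch is not linear. Then $D:=d-s\ge\max(1,s_2)$. We have to compare with $(d-1)^2=(s+D-1)^2$, and \eqref{eq:count} gives
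\begin{equation}\label{eq:rough}
N(p)\le1+d+2s_2+2\tbinom s2+2\tbinom{s_2}2=s^2+D+1+s_2(s_2+1).
\end{equation}
This suffices if $D\ge3$, since then $D+1\le(D-1)^2$ and $s_2(s_2+1)\le s(D+1)\le2s(D-1)$. It also suffices if $D=2$, $s_2=1$ and $s\ge2$. Three cases remain.

\emph{Case $s_2=0$.} Here \eqref{eq:count} gives $N(p)\le s^2+1-\omega$, which suffices if $D\ge2$. If $D=1$, the only non-linear branch is non-real of multiplicity one, so $\omega=1$.

\emph{Case $D=2$ and $s=s_2=1$.} Here $d=3$ and $N(p)\le3+\lfloor\nu(L)/2\rfloor-\omega$. A non-linear branch has at least two inactive ends, so $\nu(L)\le4$. If $\nu(L)=4$, there is only one such branch, and it is a real parabola or non-real of multiplicity one. Then $\omega=2$. So $N(p)\le4$ in any case.

\emph{Case $D=s_2\in\{1,2\}$.} Now every branch has an active end, and $\mu(L)=2$ for each multiple line. So the non-linear branches are real parabolas. The line of each has $\nu(L)=2$, which lowers \eqref{eq:rough} by one. We may also subtract $\omega$.

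If $D=2$, then $s\ge2$, and it is enough to lower \eqref{eq:rough} by four. This happens if the two multiple lines are parallel, as then $\kappa_{22}=0$. If they cross, we have either one real parabola and $\omega=4$, or two real parabolas and $\omega=2$.

If $D=1$, then $\omega=2$ and $N(p)\le s^2+1$. If a simple line is parallel to the multiple line $L$, this bound drops by two. Otherwise we show that some component is unbounded. On the parabola, $\ell=z_1-\alpha z_2-\beta$ satisfies $\ell^2=c_{1/2}^2z_2+O(1)$ with $c_{1/2}^2\in\R\setminus\{0\}$. Over $L$ the value of $\ell$ is real, so $\Im z_2$ is bounded there. The other branches project to within bounded distance of lines crossing $L$. Thus $\I(p)\cap L$ is bounded, as required.
\end{proof}

\section{Curves with the maximal number of components}\label{se:lower}

We perturb a line arrangement so that its cells survive and its vertices become new components. Consider distinct lines $L_j=\{y_1=a_jy_2+b_j\}$, no three of them concurrent. If $L_j$ and $L_k$ cross, they do so at height $\eta_{jk}=(b_k-b_j)/(a_j-a_k)$. Divide the lines into a sequence of at least two non-empty \emph{layers}. Write $j\prec k$ if $L_j$ crosses $L_k$ and lies in an earlier layer. The arrangement is \emph{admissible} if the following hold.
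\begin{itemize}
\item[(a)] Any two lines in consecutive layers cross.
\item[(b)] Whenever $k^-\prec j\prec k^+$ lie in three consecutive layers, the number $2\eta_{jk}-\eta_{jk^-}-\eta_{jk^+}$ is positive for all $k\succ j$ and negative for all $k\prec j$.
\end{itemize}

\begin{lemma}\label{le:construction}
For an admissible arrangement, there is a polynomial $p$ with $\init(p)=\prod(z_1-a_jz_2)$ such that $N(p)$ is at least the number of cells plus the number of pairs $j\prec k$. If $\y\mapsto-\y$ permutes the lines and reverses the sequence of layers, then $p$ can be taken real.
\end{lemma}

\begin{proof}
\emph{Step 1: Weights.} Consider all chains $j_1\prec j_2\prec\cdots$ from the first layer to the last. Give a chain weight $1$ if it meets every layer, and a small weight $\vartheta>0$ otherwise. For $j\prec k$, let $\rho_{jk}=-\rho_{kj}$ be the total weight of the chains in which $k$ directly follows $j$. It is positive by (a). For all other pairs put $\rho_{jk}=0$. Define
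\[
f_j(w)=\sum_{l:\ \rho_{jl}\neq0}\frac{\rho_{jl}}{w-\ii\eta_{jl}} .
\]
We claim that, for small $\vartheta$ and every $x_0>0$, there is $c>0$ with
\begin{equation}\label{eq:weights}
\rho_{jk}\,x\,\Re f_j(x+\ii\eta_{jk})\ge c\,|f_j(x+\ii\eta_{jk})|>0\qquad\text{if }\rho_{jk}\ne0,\ |x|\ge x_0 .
\end{equation}
With $\eta=\eta_{jk}$ we have $\Re f_j(x+\ii\eta)=xG(x)$, where $G(x)=\sum_l\rho_{jl}/(x^2+(\eta-\eta_{jl})^2)$. If $j$ is in the first or last layer, all terms of $G$ have the sign of $\rho_{jk}$, and \eqref{eq:weights} follows.

Otherwise $\sum_l\rho_{jl}=0$, so $f_j(x+\ii\eta)=O(x^{-2})$. A chain passing successively through $k^-,j,k^+$ contributes to $G$ its weight times
\[
\frac{(\eta^+-\eta^-)(2\eta-\eta^--\eta^+)}{(x^2+(\eta-\eta^+)^2)(x^2+(\eta-\eta^-)^2)},\qquad \eta^\pm=\eta_{jk^\pm}.
\]
For a chain of weight $1$, this has the sign of $\rho_{jk}$ by (b), and its modulus is at least a positive multiple of $(1+x^2)^{-2}$. Such chains through $j$ exist by (a). For any other chain, the expression has the sign of $\rho_{jk}$ if $k\in\{k^-,k^+\}$. If not, then $\eta\ne\eta^\pm$, and it is $O((1+x^2)^{-2})$ on $\R$. Hence $\rho_{jk}G(x)\ge c'(1+x^2)^{-2}$ with $c'>0$ for small $\vartheta$. This proves \eqref{eq:weights}.

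\emph{Step 2: The polynomial.} Let $\ell_j=z_1-a_jz_2-\ii b_j$ and $\gamma_{jk}=\gamma_{kj}=\rho_{jk}(a_j-a_k)$. For small $\eps>0$ put
\[
p=\Big(1-\ii\eps\sum_{j\prec k}\frac{\gamma_{jk}}{\ell_j\ell_k}\Big)\prod_j\ell_j .
\]
In the symmetric case, conjugating the coefficients permutes the $\ell_j$ as $\y\mapsto-\y$ permutes the lines. This permutation changes the sign of $\gamma_{jk}$, so $p$ is real.

If $|\ell_j|$ is a small positive constant and $z_2\to\infty$, then the sum tends to zero. By Rouch\'e's theorem, the branches of $p$ are therefore linear of multiplicity one, with lines $L_j$. Choose a point in each cell. Over it, all $|\ell_j|$ are bounded away from zero. So for small $\eps$ these points lie in $\I(p)^\compl$. They have distinct sign vectors.

\emph{Step 3: The vertices.} Let $\rho_{jk}\ne0$ and $x_0>0$. For crossing lines we have
\begin{equation}\label{eq:difference}
\ell_l-\ell_j=(a_j-a_l)(z_2-\ii\eta_{jl}).
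\end{equation}
Consider a zero of $p$ with $z_2=x+\ii\eta_{jk}$ and $|x|\ge x_0$, at which $|\ell_j|$ is below a small constant depending on $x_0$. Then $1/\ell_l=O(1/|x|)$ if $L_l$ crosses $L_j$, and $1/\ell_l=O(1)$ for the other $l\ne j$. Thus
\[
\ell_j\big(1+O(\eps/|x|)\big)=\ii\eps\sum_{l\neq j}\frac{\gamma_{jl}}{\ell_l}=\ii\eps f_j(z_2)+O(\eps|\ell_j|/x^2),
\]
and so $\ell_j=\ii\eps f_j(z_2)(1+O(\eps/|x|))$. For small $\eps$, uniformly in $x$, we obtain from \eqref{eq:weights} that
\begin{equation}\label{eq:side}
\rho_{jk}\,x\,\Im\ell_j>0 .
\end{equation}

Suppose $p$ has a zero over the vertex $L_j\cap L_k$. There $\ell_j$ and $\ell_k$ are real, say with $|\ell_j|\le|\ell_k|$, and the other $|\ell_l|$ are bounded away from zero. Hence
\[
\ell_j\ell_k=\ii\eps\big(\gamma_{jk}+O(|\ell_k|)\big)\big(1+O(\eps)\big).
\]
The left-hand side is real and $\gamma_{jk}\in\R\setminus\{0\}$. So $|\ell_k|$ is bounded away from zero, independently of small $\eps$. It follows that $\ell_j=O(\eps)$. By \eqref{eq:difference}, $|x|$ is then at least some $x_0>0$ independent of $\eps$. Now \eqref{eq:side} contradicts $\ell_j\in\R$.

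So the vertex lies in $\I(p)^\compl$. By \eqref{eq:side} with $x\to\pm\infty$, the branches of $L_j$ and $L_k$ both have non-zero charge there. The component of the vertex is therefore contained in $L_j\cap L_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}(3)]
First let the form be hyperbolic, with roots $\alpha_1<\dots<\alpha_r$. If $r=1$, take $\prod_{b=1}^m(z_1-\alpha_1z_2-\ii b)$. If $r\ge2$, let the $j$-th layer consist of $m_j$ small generic translates of the line $y_1=\alpha_jy_2-\alpha_j^2$. Lines of the layers $j$ and $k$ cross at a height close to $\alpha_j+\alpha_k$, so the arrangement is admissible. It has $1+m+\kappa$ cells and $\kappa$ crossing pairs, all between distinct layers. Now apply Lemma~\ref{le:construction}.

In general, apply this to the product of the real linear factors, taking the constant $1$ if $m=0$. Choose a point in each component. Since $\delta=0$, the remaining factor is a product of quadratic forms $h$ with one root in each half-plane. By \eqref{eq:sector}, there is $B\in\C$ such that $\Re(\bar Bh)$ is positive definite on $\R^2$. Then $\Re(\bar Bh(\x+\ii\y))\ge-C|\y|^2$ for some $C$. So for large $T$ the set $\I(h+TB)$ avoids the chosen points, and we multiply by these polynomials $h+TB$.
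\end{proof}

\begin{proof}[Proof of sharpness in Theorem~\ref{th:degree}]
For $d$ distinct real roots, Theorem~\ref{th:class}(3) gives $N(p)\ge d^2+1=(d-1)^2+2d$. So both bounds in (1) are attained.

For (2), take $z_1$ if $d=1$ and $z_1z_2$ if $d=2$. Let $d\ge3$ and $t=\lfloor(d-1)/2\rfloor$, and let $M$ be large. We use layers numbered $-t,\dots,t$. For $k\ne0$, layer $k$ is the single line
\[
y_1=|k|\,y_2-\sgn(k)M^{|k|}.
\]
Layer $0$ consists of $y_1=0$ and, if $d$ is even, also of $y_1=-y_2$. The map $\y\mapsto-\y$ reverses the layers, and only the lines of opposite layers are parallel.

A line of slope $a<|k|$ meets layer $k\neq0$ at a height asymptotic to $\sgn(k)M^{|k|}/(|k|-a)$ as $M\to\infty$. Hence no three lines are concurrent. For layer $0$ we have $\eta_{jk^-}+\eta_{jk^+}=0$, and (b) holds. For layer $j$ with $0<j<t$ we have $\eta_{jk^-}+\eta_{jk^+}\sim M^{j+1}$. Later layers cross it at heights at least $(1-o(1))M^{j+1}$, and earlier layers at heights which are negative or $O(M^j)$. So (b) holds again, and it holds for negative layers by symmetry.

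There are $\binom d2-t$ crossing pairs and $1+d+\binom d2-t$ cells. All crossing pairs lie in distinct layers, except for one when $d$ is even. Lemma~\ref{le:construction} gives a real polynomial with at least $d^2+1-2t$ components for odd $d$, and at least $d^2-2t$ for even $d$. Both numbers equal $d^2-d+2$.
\end{proof}

\section{Convexity results}\label{se:convex}

We call a convex set in the plane \emph{strictly convex} if it has non-empty interior and its boundary contains no segment. The next theorem answers \cite[Question 7.2]{GST}.

\begin{theorem}\label{th:strict}
For $k\ge1$, the least degree of a polynomial $p\in\C[z_1,z_2]$ such that $\I(p)^\compl$ consists of exactly $k$ strictly convex bounded components is
\[
\min\Big\{d\ge2:\tbinom{d-1}2+1\ge k\Big\}=\Big\lceil\frac{3+\sqrt{8k-7}}2\Big\rceil .
\]
\end{theorem}

\begin{proof}
Let $p$ be such a polynomial, of degree $d$. No component is unbounded, so some branch is not linear (Section~\ref{ss:bounded}) and $s\le d-1$. If $s=d-1$, there is exactly one non-linear branch, and it is a real parabola or non-real of multiplicity one. Lemma~\ref{le:balance} then confines $\I(p)^\compl$ to the lines of $\mathcal L$, which is impossible. So $s\le d-2$. Every component meets a cell of $\mathcal L$, and every cell meets at most one component. Hence $k\le\binom{s+1}2+1\le\binom{d-1}2+1$.

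Conversely, let $d$ be the stated minimum and $Q=z_1^2+z_2^2+1$. The set $\I(Q)^\compl$ is the open unit disc, which settles $k=1$. For $k\ge2$ put $m=d-2$ and $t=k-\binom m2-2$, so that $0\le t\le m-1$. Take $m-1$ chords of the disc which cross pairwise inside it, and one more chord crossing exactly $t$ of them. Choose them generically. They cut the disc into $k$ regions. With $L_j$ their lines and $\ell_j$ as in Section~\ref{se:lower}, put
\[
p=\Big(Q+\ii\eps z_2\sum_j\frac1{\ell_j}\Big)\prod_j\ell_j .
\]

There are two non-real branches, with opposite charges. On the branch of slope $a_j$ we have $\ell_j\sim-\ii\eps/((1+a_j^2)z_2)$. Thus at each point of $L_j$ both its ends satisfy $\sgn F_e=\tau_e$ for large $X$. Fix a point of some line and a large $X$. By continuity of the $F_e(\cdot,X)$, a nearby point of $\I(p)^\compl$ would have positive total charge. So $\I(p)$ contains a neighborhood of every $L_j$. The closure of each component lies in an open cell, and each cell contains at most one component.

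If a cell contains a point $\y$ with $|\y|<1$, then $|Q(\x+\ii\y)|\ge|\x|^2+1-|\y|^2$. Hence $\y\notin\I(p)$ for small $\eps$.

The other cells lie in $\{|\y|\ge\varrho\}$ for some $\varrho>1$. We show that this set lies in $\I(p)$. The common zeros of $Q$ and $\ell_j$ are the two points $\ii\y$ with $\y\in L_j$ and $|\y|=1$. So for small $\vartheta>0$, no $\ell_j$ vanishes on $Z=\{|Q|\le\vartheta,\ |\Im\z|\ge\varrho\}$. At infinity in $Z$ we have $z_1/z_2\to\pm\ii$, so $z_2\sum1/\ell_j$ is bounded on $Z$. For $|\y|\ge\varrho$, $|w|\le\vartheta$ and small $\vartheta$, the equation $Q(\x+\ii\y)=w$ has a solution $\x(w)$ which is continuous in $w$. Its coordinates along and across $\y$ are
\[
\xi=\frac{\Im w}{2|\y|}\qquad\text{and}\qquad\sqrt{|\y|^2-1+\Re w-\xi^2}.
\]
For small $\eps$, independent of $\y$, evaluating $-\ii\eps z_2\sum1/\ell_j$ at $\x(w)+\ii\y$ maps the disc $|w|\le\vartheta$ to itself. Brouwer's fixed point theorem gives a zero of $p$ over $\y$. So there are exactly $k$ components, and all are bounded.

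Over the open cells the map $\Im:\V(p)\to\R^2$ is proper, by \eqref{eq:expansion}. Hence every component $C$ is open and $\partial C\subseteq\I(p)$. Suppose $\partial C$ contains a segment $J$. Take a zero $\z^0$ over an inner point of $J$, and a real linear form $\ell$ which is constant on $J$ and larger on $C$. Then $\Im\ell$ has a local maximum on $\V(p)$ at $\z^0$. So $\ell$ is constant on an irreducible component of $\V(p)$ through $\z^0$. This component is a linear branch whose line contains $J$. But $J$ lies in an open cell, a contradiction.
\end{proof}

\section{Higher dimensional hypersurfaces}\label{se:higher}

\begin{theorem}\label{th:higher}
Let $n\ge2$ and let $p\in\C[z_1,\dots,z_n]$ have degree $d\ge1$. The number of components of $\overline{\I(p)}^{\,\compl}$ is at most
\[
1+d\sum_{j=0}^{n-1}(d-1)^j\le d^n+1 .
\]
\end{theorem}

By the lower bound $\sum_{k\le n}\binom dk$ of \cite{JTW}, the exponent $n$ is optimal. We attach a twisted cycle to each component and show that these cycles are independent. The cycles are regularized in the standard way \cite{AK}, and their intersection matrix is an analogue of Varchenko's matrix of an arrangement \cite{Var}.

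Let $\Theta=\{\vv\in\R^n:\init(p)(\vv)\ne0\}$. For each component $C$ of $\overline{\I(p)}^{\,\compl}$, fix a branch of $\log p$ on $\R^n+\ii C$. For $\vv\in\Theta$ and $\z\in\R^n+\ii C$, the limit
\[
\theta_C(\vv)=\lim_{t\to+\infty}\Im\log p(\z+t\vv)
\]
exists locally uniformly in $\z$. It is an argument of $\init(p)(\vv)$, and so it is independent of $\z$. For two components, $f_{CD}=(\theta_C-\theta_D)/2\pi$ is an integer-valued function on $\Theta$.

\begin{lemma}\label{le:max}
Let $\y\in C$, $\y'\in D$ and $\vv=\y'-\y\in\Theta$. Then $f_{CD}(\vv)\ge f_{CD}(\uu)$ for all $\uu\in\Theta$. If $C\ne D$, then $f_{CD}(\vv)>f_{CD}(-\vv)$.
\end{lemma}

\begin{proof}
Apply the argument principle to $t\mapsto p(R\uu+\ii\y+t\vv)$ on the half-strip $\Re t>0$, $0<\Im t<1$. For large $R$, the number of zeros there is $f_{CD}(\vv)-f_{CD}(\uu)$. In the same way, $t\mapsto p(\x+\ii(\y+\w)+t\vv)$ has $f_{CD}(\vv)-f_{CD}(-\vv)$ zeros in the full strip, for all real $\x$ and all small real $\w$. If this number is zero, a neighborhood of $[\y,\y']$ misses $\I(p)$, and $C=D$.
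\end{proof}

The next lemma is a form of H\"ormander's observation that a localization at infinity is constant in its own direction \cite[Section 10.2]{Hor}.

\begin{lemma}\label{le:radial}
Let $\y\notin\overline{\I(p)}$. As $R\to\infty$, we have $p((R+t)\uu+\ii\y)/p(R\uu+\ii\y)\to1$, uniformly for real unit vectors $\uu$ and complex $|t|\le5$.
\end{lemma}

\begin{proof}
The polynomials $P_\x(\z)=p(\x+\ii\y+\z)/p(\x+\ii\y)$ take the value $1$ at the origin and have no zeros in a fixed ball around it. Factoring them on complex lines shows that their coefficients are bounded. Suppose the claim fails. By semialgebraic choice, it fails along a semialgebraic curve $\x(R)$ with $|\x(R)|=R$. By Puiseux expansion, $P_{\x(R)}$ tends to a polynomial $P$, and $\x(R)/R$ and $\x'(R)$ tend to the same vector $\uu$. Moreover, $p(\x(R)+\ii\y)\sim cR^a$ for some $c\ne0$ and $a\in\mathbb Q$. For real $t$ we get
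\[
P(t\uu)=\lim_{R\to\infty}\frac{p(\x(R+t)+\ii\y)}{p(\x(R)+\ii\y)}=1 .
\]
Then $P(t\uu)=1$ for all complex $t$. So the claim holds along the curve, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:higher}]
Let $C_1,\dots,C_N$ be the components, and write $f_{jk}=f_{C_jC_k}$. Choose $\y_j,\y_j'\in C_j$ such that all $\vv_{jk}=\y_k'-\y_j$ lie in $\Theta$. After scaling, the chosen points have norm at most one. Let $R$ be large, and put
\[
g=R^2-z_1^2-\dots-z_n^2,\qquad U=\C^n\setminus\V(pg).
\]
Below, $\uu$ ranges over the real unit vectors. For $|\y|\le1$, the zeros of $\zeta\mapsto g(\zeta\uu+\ii\y)$ are
\[
\zeta^\pm(\uu,\y)=-\ii\langle\uu,\y\rangle\pm\sqrt{R^2+|\y|^2-\langle\uu,\y\rangle^2},
\]
and $|\zeta^+-R|<2$. Let $\mathcal S$ be the rank one local system on $U$ of the branches of $p^ag^b$, and put $q=\exp(2\pi\ii a)$ and $w=\exp(2\pi\ii b)$.

\emph{The cycles.} Let $\Delta_j$ be the ball $\{\x+\ii\y_j:|\x|\le R-5\}$. Attach to its boundary the cylinder $T_j$ parametrized by
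\[
\big(R-5\exp(\ii\varphi)\big)\uu+\ii\y_j,\qquad0\le\varphi\le2\pi .
\]
Both lie in $U$, by Lemma~\ref{le:radial}. On $\Delta_j$, take the branch of $p^ag^b$ given by the fixed $\log p$ and the principal $\log g$, and continue it along $T_j$. After a full turn, $\log p$ is unchanged and $\log g$ has increased by $2\pi\ii$. With suitable orientations, $B_j=T_j-(w-1)\Delta_j$ is therefore a compact $n$-cycle with coefficients in $\mathcal S$.

Let $A_k$ consist of the points $\zeta\uu+\ii\y_k'$, where $\zeta$ runs along straight segments from $0$ to $R-1$ and on to $\zeta^+(\uu,\y_k')$. This $n$-disc misses $\V(p)$ by Lemma~\ref{le:radial}, and it meets $\V(g)$ exactly in its boundary. Equip it in the same way with a branch of $p^{-a}g^{-b}$. It is then a locally finite cycle in $U$ with coefficients in the dual of $\mathcal S$.

\emph{Their intersections.} At a common point $\zeta\uu+\ii\y_j=\zeta'\uu'+\ii\y_k'$ of $B_j$ and $A_k$, the real part is non-zero because $\vv_{jk}\ne\mathbf0$. Hence
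\[
\uu=\uu',\qquad\Re\zeta=\Re\zeta',\qquad\Im(\zeta-\zeta')\,\uu=\vv_{jk}.
\]
So $0<|\zeta-\zeta'|\le2$. Since $|\zeta-R|\ge5$, the number $\zeta'$ lies on the first segment, and the point lies on $T_j$. The equations become $-5\sin\varphi\cdot\uu=\vv_{jk}$ with $\cos\varphi>0$. There are two solutions, both transversal. One has $\varphi<\pi/2$ and $\uu=-\vv_{jk}/|\vv_{jk}|$, and the other has $\varphi>3\pi/2$ and $\uu=\vv_{jk}/|\vv_{jk}|$.

For large $R$, the two branches of $\log p$ at such a point differ by $2\pi\ii f_{jk}(\uu)$. Since $\Re g>0$ where $|\Re\z|<R$, the branches of $\log g$ agree at the first point and differ by $2\pi\ii$ at the second. The twisted intersection number \cite[Chapter 2]{AK} is thus
\[
B_j\cdot A_k=\pm q^{f_{jk}(-\vv_{jk})}\pm w\,q^{f_{jk}(\vv_{jk})}.
\]
The coefficient of $w^N$ in the determinant of this matrix is $\det(\pm q^{f_{jk}(\vv_{jk})})$. For a permutation $\pi$ and any $\uu\in\Theta$, Lemma~\ref{le:max} gives
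\[
\sum_jf_{j\pi(j)}(\vv_{j\pi(j)})\ge\sum_jf_{j\pi(j)}(\uu)=0 .
\]
If $\pi(j)\ne j$ for some $j$, the choice $\uu=-\vv_{j\pi(j)}$ shows that the inequality is strict. So the coefficient is a polynomial in $q$ with constant term $\pm1$. For generic $q,w$ the matrix is invertible, and $N\le\dim H_n(U;\mathcal S)$.

\emph{The dimension.} The closures of all our chains are compact and miss $\V(p)$. So the cycles and their intersection numbers persist when $p$ is replaced by a nearby generic polynomial of degree $d$. By Bertini's theorem, the affine variety $U$ is then the complement in $\mathbb P^n$ of a simple normal crossing divisor with components of degrees $d$, $2$ and $1$. For generic $q,w$, the monodromy around each component is non-trivial. In this situation the twisted homology vanishes outside degree $n$ \cite{EV}, so $\dim H_n(U;\mathcal S)=(-1)^n\chi(U)$. By \cite[Sections 3 and 6]{CHKS}, this number is the coefficient of $t^n$ in $(1-t)^n/((1-dt)(1-2t))$. Substituting $t=u/(1+u)$ in the residue turns it into the coefficient of $u^n$ in
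\[
\frac{1+u}{(1-(d-1)u)(1-u)},
\]
which is $1+d\sum_{j<n}(d-1)^j$.
\end{proof}

For $n\ge5$, the components without interior points can be far more numerous.

\begin{theorem}\label{th:thin}
Let $n=k+l$ with $k,l\ge1$, and let $t\ge1$. There is a polynomial $p$ of degree $d=2t+2k$ in $n$ variables such that $\I(p)^\compl$ has at least $\binom{t^l}k$ components. For fixed $n$ and $k=\lfloor n/2\rfloor$, this number has order $d^{\lfloor n^2/4\rfloor}$.
\end{theorem}

\begin{proof}
Use variables $(\z,\w)\in\C^l\times\C^k$. Let $c=c(\z)$ be a real linear form which is injective on $\Gamma=\{1,\dots,t\}^l$. Put
\[
a=\eps-\sum_{j=1}^l\prod_{b=1}^t(z_j-b)^2,\qquad
\ell=\sum_{j=1}^kc^{j-1}w_j-\ii c^k,\qquad
p=a\big(\ell^2+T^2(1+c^2)^k\big)-1 .
\]
The hyperplanes $H_\xi=\{\y\in\R^k:\sum\xi^{j-1}y_j=\xi^k\}$ with $\xi\in c(\Gamma)$ are in general position, so they form at least $\binom{t^l}k$ cells. Choose a point $\y$ in each cell. Then choose $T$ such that $|\sum\xi^{j-1}y_j-\xi^k|\le T(1+\xi^2)^{k/2}$ for all these points and all real $\xi$. Finally, let $\eps>0$ be small.

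At a zero of $p$ with $\z$ real, we have $a\ne0$ and $\ell^2=1/a-T^2(1+c^2)^k$. If $a<0$, then $|\Im\ell|>T(1+c^2)^{k/2}$. If $a>0$, then $\z$ is close to $\Gamma$ and $1/a\ge1/\eps$, so $\ell$ is real and $\Im\w\in H_{c(\z)}$. In neither case is $\Im\w$ a chosen point. So the points $(\mathbf0,\y)$ lie in $\I(p)^\compl$. On the other hand, solving for $\Re w_1$ shows that $\{\mathbf0\}\times H_\xi\subseteq\I(p)$ for $\xi\in c(\Gamma)$. By Lemma~\ref{le:convex}, the points lie in distinct components.
\end{proof}

\section{Conclusion and open questions}\label{se:open}

For plane curves of every degree, we have determined the maximal number of components of $\I(p)^\compl$, both for complex and for real coefficients. For a prescribed initial form, Theorem~\ref{th:class} gives the exact maximum unless $r=1<m$ or $0<\delta\le m$. In those two cases we do not know it in general. For $n\ge3$ we have found the order of growth for $\overline{\I(p)}^{\,\compl}$, but not the exact maximum. For $\I(p)^\compl$ itself, Theorems~\ref{th:degree} and~\ref{th:thin} leave two dimensions undecided.

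\begin{question}
For $n=3$ and $n=4$, does $\I(p)^\compl$ have $O(d^n)$ components?
\end{question}

\end{document}
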